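\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{PT}{Pisier's factorization theorem}
\newtheorem*{JPT}{The Junge--Parcet theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{CA}{Corollary A1}
\newtheorem*{CB}{Corollary B1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\mm}{\mathsf{m}}

\begin{document}

\title[The endpoint of Maurey's factorization]
{The endpoint of Maurey's factorization \\ for operator spaces}
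\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Summing inequalities for an operator on $C(K)$ are explained by
measures on $K$. For a $(p,1)$-summing map, Maurey \cite{Mau} found a
factorization through $L_q(\mu)$ for each $q>p$. This loses something
in the exponent, and the exact description came later \cite{P1}.

\begin{PT}
A map $T:C(K)\to X$ is $(p,1)$-summing if and only if there are a
probability measure $\mu$ and a constant $C$ such that
$$\|Tx\|\le C\,\|x\|_\infty^{1-1/p}\,\|x\|_{L_1(\mu)}^{1/p}.$$
Equivalently, $T$ factors through the inclusion $C(K)\to L_{p,1}(\mu)$.
\end{PT}

The same paper has versions for $L_s$ spaces and for $C^*$-algebras,
within the Banach space category. For operator spaces, Junge \cite{J2}
showed that a completely bounded map $\mathcal B(H)\to OH$ need not be
completely $2$-summing. Junge and Lee \cite{JL} proved a Maurey type
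theorem for such maps, and Junge and Parcet \cite{JP} obtained the
general result.

To state it, fix $1<s\le\infty$. If $s<\infty$, let $\M$ be any von
Neumann algebra, $E=L_s(\M)$ and $F=L_{2s}(\M)$. If $s=\infty$, let
$E=F=A$ be any $C^*$-algebra and $\M=A^{**}$. For a map $T:E\to X$ into
an operator space and $1\le p<s$, set
\begin{align*}
\pi_{p,1}^{cb}(T)&=\|id\ten T:\ell_1\ten_{\min}E\to\ell_p(X)\|_{cb},\\
\kappa_p(T)&=\|id\ten T:E(\ell_1)\to\ell_p(X)\|_{cb}.
\end{align*}
The space $E(\ell_1)$ is recalled in Section \ref{S1}. We call $T$
\emph{completely $(p,1)$-summing}, respectively \emph{completely
$(p,1)$-concave}, when these norms are finite. Always
$\kappa_p\le\pi_{p,1}^{cb}$, see \cite[Remark 1.4 and Section 3.1]{JP},
and equality holds when $A$ is an injective von Neumann algebra
\cite{H}. For $q<s$ and $\frac1w=\frac1q-\frac1s$, let
$$\ff_q(T)=\inf\big\{\|d_1\|_{2w}\|v\|_{cb}\|d_2\|_{2w}\ \big|\
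T(x)=v(d_1xd_2)\big\},$$
where $d_1,d_2\in L_{2w}(\M)$ are positive and $v:L_q(\M)\to X$.

\begin{JPT}
If $1\le p<q<s\le\infty$, then $\ff_q(T)$ is bounded by a multiple of
$\pi_{p,1}^{cb}(T)$ depending only on $p,q,s$.
\end{JPT}

The multiples recorded in \cite[Remark 3.5]{JP} are of order $q/(q-p)$
for $s=\infty$ and $q(s-p)/(q-p)$ for $s<\infty$. We know of no later
improvement. Here we determine what happens at $q=p$ and find the
optimal constant for $q>p$.

Throughout, $r=s'$ is the conjugate index of $s$, and a \emph{density}
is a positive element of trace one. Our first result is an operator
space form of Pisier's inequality.

\begin{TA}
Let $1\le p<s\le\infty$ and $\frac1p=\frac{1-\theta}s+\theta$. For
$T:E\to X$ the following are equivalent.
\begin{itemize}
\item[i)] $T$ is completely $(p,1)$-concave.
\item[ii)] There are a density $d\in L_1(\M)$ and a constant $C$ such
that, with $H_\alpha=\alpha\ten d^{1/2r}$,
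\begin{equation}\tag{A}\label{A}
\big\|\alpha^\theta\,T(a^*b)\,\beta^\theta\big\|_{S_p^n(X)}\le
C\big(\|a\|_{2s}\|b\|_{2s}\big)^{1-\theta}
\big(\|aH_\alpha\|_2\|bH_\beta\|_2\big)^{\theta}
\end{equation}
for all $m,n$, all $a,b\in M_{m,n}(F)$ and all positive
$\alpha,\beta\in M_n$.
\end{itemize}
Any such $C$ is at least $\kappa_p(T)$, and $C=8\kappa_p(T)$ is
admissible. If $A$ is a von Neumann algebra, $X$ is a dual operator
space and $T$ is normal, then $d$ may be taken in $L_1(A)$.
\end{TA}

For $A=C(K)$ and $n=1$, inequality \eqref{A} is Pisier's inequality. In
general it implies all the factorizations of \cite{JP}, with a single
density and with the best possible constant.

\begin{TB}
Let $1\le p<q<s\le\infty$ and
$$\gamma(p,q,s)=\frac{(q-1)(s-p)}{(q-p)(s-1)},\qquad
\gamma(p,q,\infty)=\frac{q-1}{q-p}.$$
\begin{itemize}
\item[i)] If $T:E\to X$ is completely $(p,1)$-concave, then
$T(x)=v(d^{1/2w}xd^{1/2w})$ with
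$$\|v:L_q(\M)\to X\|_{cb}\le21\,\gamma(p,q,s)\,\kappa_p(T).$$
Here $d$ is the density of Theorem A, so it does not depend on $q$.
\item[ii)] There are $N$ and a nonzero completely positive map
$T:S_s^N\to\ell_\infty^N$ with
$$\ff_q(T)\ge10^{-4}\,\gamma(p,q,s)\,\kappa_p(T).$$
\end{itemize}
\end{TB}

Thus the singularities of the estimates in \cite{JP} as $s\to\infty$,
and as $q\to p=1$, are removable. On the other hand, for $p>1$ their
order $(q-p)^{-1}$ is attained by completely $(p,1)$-summing maps on
matrix algebras. This differs from the classical situation, where
Pisier's theorem gives the smaller order $(q-p)^{-1/p'}$.

\begin{CA}
If $2<p<s\le\infty$, the conditions of Theorem A hold if and only if
$T$ is completely $(p,1)$-summing.
\end{CA}

\begin{CB}
If $1<p<s\le\infty$ and $T:E\to X$ has rank $n$, then
$$\ff_p(T)\le21e\,(1+\log n)\,\kappa_p(T).$$
The order $\log n$ is optimal for all such $p$ and $s$.
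\end{CB}

One might hope to read \eqref{A} as a factorization through an operator
Lorentz space attached to $d$. The norm of any such space should be
invariant under conjugation by the unitaries commuting with $d$. This
requirement alone rules out every candidate.

\begin{TC}
Let $1<p<\infty$. There are $c_p>0$ and, for arbitrarily large $N$, a
map $T:M_N\to\ell_\infty^N$ with $\pi_{p,1}^{cb}(T)\le1$ and the
following property. Suppose that $T=vj$, where $j:M_N\to\Lambda$ maps
into an operator space and $\|j(U^*xU)\|=\|j(x)\|$ for all $x$ and all
unitaries $U$ in some maximal abelian $*$-subalgebra. Then
$$\|v\|\,\pi_{p,1}^{cb}(j)\ge c_p(\log N)^{1/p}.$$
\end{TC}

So the inequality in Pisier's theorem extends to operator spaces, while
its reformulation through a space $L_{p,1}$ does not. One case of
optimality remains open. When $s<\infty$ and $1<p\le2$, we prove that
the order $(q-p)^{-1}$ is sharp for concave maps, but not for the
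smaller class of summing maps.

The proof in \cite{JP} relies on free products and on the
noncommutative $L_p$ embedding theory. Ours uses neither. From
\cite{P1} we take the idea of enlarging an almost extremal family by
one element. The new ingredient is a stability property of optimal
noncommutative majorants, Lemma \ref{stab}, which rests on a property
of the geometric mean due, for matrices, to Ando \cite{An}. The passage
from Theorem A to Theorem B i) adapts Xu's quadratic decompositions
\cite{X} and their matrix form in \cite[Section 2.1]{JP}. All the lower
bounds come from one example.

\section{Vector-valued $L_p$ spaces and majorants}\label{S1}

We use Haagerup's $L_p$ spaces with their natural operator space
structure. Rectangular matrices over $L_t(\M)$ are normed as corners of
$L_t(M_n\ten\M)$, and $T$ acts on matrices entrywise. For a positive
scalar matrix we put $\rho^0=1$. If $x_k\ge0$ and $1\le t<\infty$, then
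\cite[Lemma 5.1]{FK}
\begin{equation}\label{super}
\sum\nolimits_k\|x_k\|_t^t\le\Big\|\sum\nolimits_kx_k\Big\|_t^t.
\end{equation}
The indices $u$ and $\eta$ are determined by
\begin{equation}\label{indices}
\frac1u=\frac1p-\frac1s=\frac\theta r,\qquad
\frac1w=\frac1q-\frac1s=\frac\eta r .
\end{equation}
Note that $1/p'=(1-\theta)/r$ and
$\gamma(p,q,s)=\theta(1-\eta)/(\theta-\eta)$.

\subsection{Concave maps}
We refer to \cite{P2} for the spaces $S_p^n(X)$. We use the identities
$S_p^m(S_p^n(X))=S_p^{mn}(X)$ and $S_p^n(\ell_p(X))=\ell_p(S_p^n(X))$,
H\"older's inequality for multiplication by scalar matrices, and
\cite[Lemma 1.7]{P2}:
\begin{equation}\label{Mn}
\|y\|_{M_n(X)}=\sup\big\{\|\rho^{1/2p}y\sigma^{1/2p}\|_{S_p^n(X)}
\ \big|\ \rho,\sigma\in M_n\text{ densities}\big\}.
\end{equation}
The norm of a finite sequence $(x_k)$ in $S_s^n(E(\ell_1))$ is
$$\inf\Big\{\Big\|\sum\nolimits_ka_k^*a_k\Big\|_s^{1/2}
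\Big\|\sum\nolimits_kb_k^*b_k\Big\|_s^{1/2}\ \Big|\
x_k=a_k^*b_k,\ a_k,b_k\in M_{m,n}(F),\ m\ge1\Big\},$$
see \cite{J1} and \cite[Section 1]{JP}. The scalar case of this formula
also describes $S_{p'}^n(\ell_1^N)=S_p^n(\ell_\infty^N)^*$. By
H\"older's inequality and \eqref{Mn}, $\kappa_p(T)$ is the least $K$
such that
\begin{equation}\label{conc}
\Big(\sum_k\big\|\rho^{\frac1{2u}}T(a_k^*b_k)\sigma^{\frac1{2u}}
\big\|_{S_p^n(X)}^p\Big)^{\frac1p}\le
K\Big\|\sum_ka_k^*a_k\Big\|_s^{\frac12}
\Big\|\sum_kb_k^*b_k\Big\|_s^{\frac12}
\end{equation}
for all densities $\rho,\sigma\in M_n$ and all finite families in
$M_{m,n}(F)$.

\subsection{Majorants}
Let $\NN=M_n\ten\M$. The trace identifies $L_r(\NN)$ with the Banach
space dual of $S_s^n(E)$, also when $s=\infty$. A \emph{majorant} of a
finite family $(z_k)$ in $L_r(\NN)$ is a matrix $G=\diag(g,h)$, with
$g,h\in L_r(\NN)$ positive, such that
$$2\operatorname{Re}\tr(z_ka^*b)\le\tr(ga^*a)+\tr(hb^*b)$$
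for all $k$ and all $a,b\in M_{m,n}(F)$. Equivalently,
$$\pm Z_k\le G,\qquad\text{where }
Z_k=\begin{pmatrix}0&z_k^*\\ z_k&0\end{pmatrix}.$$
Let $\mm(z_k)$ be the minimum of $\frac12\tr G^r$ over all majorants of
the family. It is attained by weak$^*$ compactness.

We recall a standard fact. If $S\ge0$ in a noncommutative $L_r$ space
has support $e$ and $\pm Z\le S$, then $Z=S^{1/2}yS^{1/2}$ for a unique
$y=eye$ in the algebra. This $y$ is a self-adjoint contraction, and the
correspondence is linear and order preserving.

\begin{lemma}\label{sep}
Let $1<q\le s$ and let $k_1,k_2\in L_{2w}(\NN)$ be positive, with
$k_1=k_2=1$ if $q=s$. Assume that the finite family $(z_j)$ satisfies
$$\Big|\sum\nolimits_j\tr(z_ja_j^*b_j)\Big|\le
\Big\|\sum\nolimits_jk_1a_j^*a_jk_1\Big\|_q^{1/2}
\Big\|\sum\nolimits_jk_2b_j^*b_jk_2\Big\|_q^{1/2}$$
for all $m$ and $a_j,b_j\in M_{m,n}(F)$. Then it has a majorant
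$\diag(k_1f_1k_1,k_2f_2k_2)$ with $f_i\ge0$ and $\|f_i\|_{q'}\le1$.
Moreover, $|\tr(z_jx)|\le\|k_1xk_2\|_q$ for $x\in M_n(E)$.
\end{lemma}

\begin{proof}
On the weak$^*$ compact convex set of such pairs $(f_1,f_2)$, consider
the continuous affine functions
$$\sum\nolimits_j\Big(\tr(f_1k_1a_j^*a_jk_1)+\tr(f_2k_2b_j^*b_jk_2)
-2\operatorname{Re}\tr(z_ja_j^*b_j)\Big).$$
Stacking matrices shows that they form a convex cone, and each has a
nonnegative maximum by hypothesis. By the minimax theorem they are all
nonnegative at one point, which gives the majorant $\diag(g,h)$. The
fact recalled above gives $z_j=h^{1/2}cg^{1/2}$ with $\|c\|\le1$. By
polar decomposition, $z_j=k_2f_2^{1/2}c'f_1^{1/2}k_1$ with
$\|c'\|\le1$. The last assertion follows from H\"older's inequality.
\end{proof}

\subsection{Interpolation}
We need Kosaki's theorem in the following form.

\begin{lemma}\label{kos}
Let $1<q<s$, let $H\in L_{2r}(\NN)$ be positive with support $e$, and
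let $V=M_{m,n}(L_{2s}(\M))$. Given $a\in V$ and
$\lambda>\|aH^\eta\|_{2q}$, there is a bounded continuous function $f$
on the strip $0\le\operatorname{Re}\zeta\le1$, analytic inside and with
values in a finite dimensional subspace of $V$, such that
$$f(\eta)=ae,\qquad\|f(it)\|_{2s}\le\lambda,\qquad
\|f(1+it)H\|_2\le\lambda\qquad(t\in\mathbb R).$$
\end{lemma}

\begin{proof}
Suppose first that $m=n$ and $e=1$. Embed $L_{2s}$ in $L_2$ by
$c\mapsto cH$. By \cite{K} and reiteration, the norm of $a$ in
$[L_{2s},L_2]_\eta$ is $\|aH^\eta\|_{2q}$. For an element of the
intersection, the interpolation norm can be computed with finite sums
of scalar functions times elements of the intersection
\cite[Lemma 2.5]{S}. This gives $f$.

In general, pad the matrices with zeros to make them square. The
supremum $e'$ of $e$ and the left support of $ae$ is $\sigma$-finite.
Add to $H$ a positive element with support $e'-e$, and apply the first
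case to $ae$ in the corner determined by $e'$. Then multiply $f$ by $e$
on the right and keep its first $m$ rows.
\end{proof}

\section{Key estimates at the endpoint}

\subsection{Stability of majorants}
The next lemma says that one almost optimal majorant dominates any
other, up to a factor $2$ and a small error. It matters that the error
is linear in the excess and that the constants do not depend on $r$.

\begin{lemma}\label{stab}
Let $G$ and $\widetilde G$ be majorants of $(z_k)$. There is a positive
diagonal matrix $W$ over $L_r(\NN)$ with
$$\widetilde G\le2G+4W\qquad\text{and}\qquad
\tr W^r\le\tfrac12\tr G^r+\tfrac12\tr\widetilde G^r-2\,\mm(z_k).$$
\end{lemma}

\begin{proof}
Put $S=\frac12(G+\widetilde G)$ and work in the corner given by its
support. Write
$$G=S^{1/2}(1+x)S^{1/2},\qquad\widetilde G=S^{1/2}(1-x)S^{1/2},\qquad
Z_k=S^{1/2}y_kS^{1/2}.$$
Here $x$ is a diagonal self-adjoint contraction, and both
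$\pm y_k\le1+x$ and $\pm y_k\le1-x$ hold.

For $\delta>0$, let $P=1+\delta+x$ and $Q=1+\delta-x$. These commute.
Set
$$Y=(PQ)^{-1/4}y_k(PQ)^{-1/4},\qquad J=(QP^{-1})^{1/4}.$$
Then $JYJ=P^{-1/2}y_kP^{-1/2}$ and $J^{-1}YJ^{-1}=Q^{-1/2}y_kQ^{-1/2}$
are contractions, and so is their product $JY^2J^{-1}$. Hence $Y^2$ has
spectral radius at most $1$. As $Y$ is self-adjoint, $\|Y\|\le1$.
Letting $\delta\to0$ gives $\pm y_k\le\sqrt{1-x^2}$. Therefore
$$\Gamma=S^{1/2}\sqrt{1-x^2}\,S^{1/2}$$
is again a majorant, and $\tr\Gamma^r\ge2\,\mm(z_k)$.

Let $W=S-\Gamma\ge0$. By \eqref{super} and convexity,
$$\tr W^r+\tr\Gamma^r\le\tr S^r\le
\tfrac12\tr G^r+\tfrac12\tr\widetilde G^r.$$
Finally, functional calculus gives
$$1-x\le2(1+x)+2\big(\sqrt{1-x}-\sqrt{1+x}\big)^2
=2(1+x)+4\big(1-\sqrt{1-x^2}\big).$$
Multiplying by $S^{1/2}$ on both sides yields $\widetilde G\le2G+4W$.
\end{proof}

\subsection{Change of density}
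For a density $\rho\in M_n$ and $\xi\in S_p^n(X)^*$, define
$z[\rho,\xi]\in L_r(M_n\ten\M)$ by
$$\tr\big(z[\rho,\xi]x\big)=\xi\big(\rho^{1/2u}T(x)\rho^{1/2u}\big).$$
We need two remarks on tensoring with a second density
$\sigma\in M_l$. Tensor factors will be reordered without comment.

First, the functional $\tr(\sigma^{1/p'}\,\cdot\,)\ten\xi$ on
$S_p^{ln}(X)$ has norm at most $\|\xi\|$. Since $1/u+1/p'=1/r$,
\begin{equation}\label{tens}
z\big[\sigma\ten\rho,\ \tr(\sigma^{1/p'}\,\cdot\,)\ten\xi\big]
=\sigma^{1/r}\ten z[\rho,\xi].
\end{equation}
Second, let $\Phi_\sigma:L_r(M_l\ten\NN)\to L_r(\NN)$ be the adjoint of
the isometry $x\mapsto\sigma^{1/s}\ten x$. It is a completely positive
contraction, so it sends a majorant of a family to a majorant of the
image family. Also $\Phi_\sigma(\sigma^{1/r}\ten z)=z$. In particular,
\begin{equation}\label{slice}
\mm(\sigma^{1/r}\ten z_k)\ge\mm(z_k).
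\end{equation}

\begin{proof}[Proof of Theorem A]
Assume ii). Take $\alpha=\rho^{1/2r}$ and $\beta=\sigma^{1/2r}$ for
densities $\rho,\sigma$. If $\|\sum_ka_k^*a_k\|_s\le1$, then
$\sum_k\|a_kH_\alpha\|_2^2\le1$, and $(\|a_k\|_{2s})_k$ lies in the
unit ball of $\ell_{2s}$ by \eqref{super}. The same holds for $(b_k)$.
Since $\frac1{2p}=\frac{1-\theta}{2s}+\frac\theta2$, H\"older's
inequality gives \eqref{conc} with $K=C$.

Assume i), with $T\ne0$. Let $K_0$ be the least constant such that
$$\mm\big(z[\sigma,\xi_k]\big)\le
K_0^r\,\big\|(\|\xi_k\|)_k\big\|_{\ell_{p'}}^r$$
for all $l$, all densities $\sigma\in M_l$ and all finite families
$(\xi_k)$ in $S_p^l(X)^*$. By \eqref{conc} and Lemma \ref{sep} with
$q=s$, we have $0<K_0\le\kappa_p(T)$. Normalize so that $K_0=1$.

Given $\eps>0$, choose $\sigma$ and a family $(\xi_k)$ of
$\ell_{p'}$-norm one such that $z_k=z[\sigma,\xi_k]$ satisfies
$\mm(z_k)\ge1-\eps$. Let $G$ be a majorant with $\frac12\tr G^r\le1$,
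and write $\Phi_\sigma(G)=\diag(g_\eps,h_\eps)$. Then
$f_\eps=\frac12(g_\eps+h_\eps)$ is a positive element of the unit ball
of $L_r(\M)$. These choices depend only on $\eps$.

Now let $\rho\in M_n$ be any density, let $\xi$ be in the unit ball of
$S_p^n(X)^*$, and let $t>0$. Consider the enlarged family consisting of
$$\rho^{1/r}\ten z_k\quad(k\ge1)\qquad\text{and}\qquad
t^{1-\theta}\,\sigma^{1/r}\ten z[\rho,\xi].$$
By \eqref{tens}, it comes from the density $\sigma\ten\rho$ and from
functionals whose $\ell_{p'}$-norm, raised to the power $r$, is at most
$(1+t^r)^{1-\theta}\le1+t^r$. This includes $p=1$, where $\theta=1$. So
the enlarged family has a majorant $\widetilde G$ with
$\frac12\tr\widetilde G^r\le1+t^r$.

Both $\widetilde G$ and $\rho^{1/r}\ten G$ are majorants of
$(\rho^{1/r}\ten z_k)$. By Lemma \ref{stab} and \eqref{slice},
$$\widetilde G\le2\rho^{1/r}\ten G+4W,\qquad\tr W^r\le t^r+2\eps.$$
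Applying $\Phi_\sigma$, we see that $t^{1-\theta}z[\rho,\xi]$ has the
majorant
$$2\rho^{1/r}\ten\diag(g_\eps,h_\eps)+4\Phi_\sigma(W).$$
Test this on $a,b$ with $\|a\|_{2s},\|b\|_{2s}\le1$, use
$g_\eps,h_\eps\le2f_\eps$, and take the supremum over $\xi$. We obtain
\begin{multline*}
t^{1-\theta}\big\|\rho^{1/2u}T(a^*b)\rho^{1/2u}\big\|_{S_p^n(X)}\\
\le2\tr\big((\rho^{1/r}\ten f_\eps)(a^*a+b^*b)\big)+4(t^r+2\eps)^{1/r}.
\end{multline*}

Let $f$ be a weak$^*$ cluster point of $f_\eps$ as $\eps\to0$, and
choose a density $d$ with $f\le d^{1/r}$. For $\alpha=\rho^{1/2r}$ and
every $t>0$, it follows that
$$t^{1-\theta}\|\alpha^\theta T(a^*b)\alpha^\theta\|_{S_p^n(X)}
\le2\|aH_\alpha\|_2^2+2\|bH_\alpha\|_2^2+4t.$$
Letting $t$ tend to the larger of the two squared norms, we get
$$\|\alpha^\theta T(a^*b)\alpha^\theta\|_{S_p^n(X)}\le
8\max\big\{\|aH_\alpha\|_2,\|bH_\alpha\|_2\big\}^{2\theta}.$$
By homogeneity this holds for all positive $\alpha$. Apply it to the
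matrices $(a\ \ 0)$ and $(0\ \ b)$ with the weight
$\lambda\alpha\oplus\lambda^{-1}\beta$, and optimize over $\lambda>0$.
Homogeneity in $a$ and $b$ then gives \eqref{A} with
$C=8K_0\le8\kappa_p(T)$.

It remains to treat the normal case. If $\phi$ is the state on $A$ with
density $d$, then $\|aH_\alpha\|_2^2=(\tr\ten\phi)(\alpha a^*a\alpha)$.
Split $\phi=\phi_{\rm n}+\phi_{\rm s}$ into its normal and singular
parts. By \cite[Theorem III.3.8]{T}, there is a net of projections
$e_i\uparrow1$ in $A$ with $\phi_{\rm s}(e_i)=0$. Apply \eqref{A} to
$a(1\ten e_i)$ and $b(1\ten e_i)$. The map $T$ is normal and the norm
of $S_p^n(X)$ is weak$^*$ lower semicontinuous, so in the limit we get
\eqref{A} for $\phi_{\rm n}$. It then holds for any normal state
dominating $\phi_{\rm n}$.
\end{proof}

\section{Optimal factorization and applications}

\subsection{The upper estimate}
Let $1\le p<q<s$, so that $0<\eta<\theta$. Put
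$$\mu_j=\frac{\sin\pi\eta}\pi\int_{j-1}^jt^{\eta-1}\,dt\qquad(j\ge1).$$
Since $\sin\pi\eta\le4\eta(1-\eta)$, we have
\begin{equation}\label{mu}
\sum_{j\ge1}\mu_jj^{-\theta}\le\frac{\sin\pi\eta}\pi
\Big(\frac1\eta+\frac1{\theta-\eta}\Big)\le\frac4\pi\,\gamma(p,q,s).
\end{equation}

\begin{lemma}\label{dec}
Let $a\in M_{m,n}(F)$ and let $H\ge0$ be in the unit ball of
$L_{2r}(M_n\ten\M)$. Then
$$\inf\Big\{\Big\|\sum\nolimits_j\mu_j^{-1}a_ja_j^*\Big\|_s+
\sum\nolimits_jj\mu_j^{-1}\|a_jH\|_2^2\Big\}\le2\|aH^\eta\|_{2q}^2,$$
where the infimum runs over the finite decompositions $a=\sum_ja_j$ in
$M_{m,n}(F)$.
\end{lemma}

\begin{proof}
The first norm is the maximum of $\sum_j\mu_j^{-1}\tr(ga_ja_j^*)$ over
the positive unit ball of $L_r(M_m\ten\M)$. This expression is convex
in $(a_j)$, and it is affine and weak$^*$ continuous in $g$. By the
minimax theorem we may fix $g$.

Let $\mathcal H$ be the Hilbert space obtained from
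$M_{m,n}(L_{2s}(\M))$ with the seminorm
$$|c|^2=\tr(gcc^*)+\|cH\|_2^2\le2\|c\|_{2s}^2.$$
The space $M_{m,n}(F)$ is dense in $\mathcal H$; for $s=\infty$ this is
Kaplansky's theorem. Define $0\le B\le1$ on $\mathcal H$ by
$\langle Bc,c\rangle=\|cH\|_2^2$. We have to minimize
$$\sum\nolimits_j\mu_j^{-1}\big\langle(1+(j-1)B)a_j,a_j\big\rangle.$$
Over decompositions with $J$ terms, the infimum is
$\langle\Sigma_J^{-1}a,a\rangle$, where
$\Sigma_J=\sum_{j\le J}\mu_j(1+(j-1)B)^{-1}$. For $0\le b\le1$,
$$\sum_{j\ge1}\frac{\mu_j}{1+(j-1)b}\ge
\frac{\sin\pi\eta}\pi\int_0^\infty\frac{t^{\eta-1}}{1+tb}\,dt
=b^{-\eta}.$$
Letting $J\to\infty$, the infimum is therefore at most
$|B^{\eta/2}a|^2$.

Take $f$ and $\lambda$ as in Lemma \ref{kos}, and let all powers of $B$
vanish on $\ker B$. The function $B^{\zeta/2}f(\zeta)$ has norm at most
$\sqrt2\lambda$ on both boundary lines. Its value at $\eta$ is
$B^{\eta/2}a$, because $a(1-e)\in\ker B$. The three lines lemma
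finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B i)]
Let \eqref{A} hold with $C=8\kappa_p(T)$. Fix densities
$\rho,\sigma\in M_n$, and put $\alpha=\rho^{1/2r}$ and
$\beta=\sigma^{1/2r}$. Given $a=\sum_{j\le J}a_j$, define
$$\tilde a=\big(\mu_1^{-1/2}a_1\ \cdots\ \mu_J^{-1/2}a_J\big)
\in M_{m,Jn}(F),\qquad\tilde\alpha=\diag(\sqrt j\,)\ten\alpha.$$
The two terms in Lemma \ref{dec}, for $H=H_\alpha$, are
$\|\tilde a\|_{2s}^2$ and $\|\tilde aH_{\tilde\alpha}\|_2^2$. Define
$\tilde b$ and $\tilde\beta$ in the same way. If $c$ is the column
$(\mu_j^{1/2}j^{-\theta/2})_{j\le J}\ten1_n$, then
$$\alpha^\theta T(a^*b)\beta^\theta=
c^*\,\tilde\alpha^\theta\,T(\tilde a^*\tilde b)\,\tilde\beta^\theta\,c.$$
Hence \eqref{A}, \eqref{mu} and Lemma \ref{dec} give
$$\|\alpha^\theta T(a^*b)\beta^\theta\|_{S_p^n(X)}\le
K\|aH_\alpha^\eta\|_{2q}\|bH_\beta^\eta\|_{2q},\qquad
K=\frac{64}\pi\,\gamma(p,q,s)\,\kappa_p(T).$$

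Apply Lemma \ref{sep} to each functional
$x\mapsto K^{-1}\xi(\alpha^\theta T(x)\beta^\theta)$ with
$\|\xi\|\le1$. This yields
$$\|\alpha^\theta T(x)\beta^\theta\|_{S_p^n(X)}\le
K\|H_\alpha^\eta xH_\beta^\eta\|_q\qquad(x\in M_n(E)).$$
Replace $x$ by $\rho^{1/2s}x\sigma^{1/2s}$. By \eqref{indices},
$$\|\rho^{1/2p}T(x)\sigma^{1/2p}\|_{S_p^n(X)}\le
K\big\|\rho^{1/2q}\big(d^{1/2w}xd^{1/2w}\big)\sigma^{1/2q}\big\|_q.$$
By \eqref{Mn}, the map $v(d^{1/2w}xd^{1/2w})=T(x)$ is well defined and
$\|v\|_{cb}\le K$. Its domain is dense in $eL_q(\M)e$, where $e$ is the
support of $d$. Extend $v$ by continuity and compose with
$y\mapsto eye$. Since $64/\pi<21$, this proves i).
\end{proof}

In the normal case of Theorem A, the support of $d$ lies in the central
summand $A$ of $A^{**}$. The factorization then passes through
$L_q(A)$, so all three parts of \cite[Theorem A]{JP} are covered.

\subsection{An extremal example}
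Let $1<p<s\le\infty$ and put
$$\ell=u+p'=\frac r{\theta(1-\theta)},\qquad R=2^{\lceil\ell\rceil}.$$
Since $u\ge p$, we have $\ell\ge\max\{4,p,p'\}$. Also
$2^\ell\le R\le2^{2\ell}$.

\begin{proposition}\label{ex}
For every integer $L\ge1$ there are $R^{4L}\le N\le2R^{4L}$ and vectors
$y_\omega\in\C^N$, $\omega\in\Z_N$, with the following properties.
\begin{itemize}
\item[a)] The map $T:S_s^N\to\ell_\infty^N$ given by
$T(x)=(y_\omega^*xy_\omega)_\omega$ has $\kappa_p(T)\le64$.
\item[b)] If $p\le q<s$ and $D\in M_N$ is positive and invertible with
$\|D\|_w\le1$, then
$$\max_\omega\,y_\omega^*D^{-1}y_\omega\ge L\,R^{-5L(1/p-1/q)}.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $N_k=R^{3L+k}$ for $1\le k\le L$, and $N=\sum_kN_k$. For a
partition of $\Z_N$ into sets $I_k$ of size $N_k$, consider the unit
vectors
$$\chi_{k,\omega}=N_k^{-1/2}\sum_{j\in I_k}e^{2\pi ij\omega/N}\delta_j.$$
We may choose the partition so that
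\begin{equation}\label{coh}
|\chi_{k,\omega}^*\chi_{k,\omega'}|\le R^{-L}\qquad
(1\le k\le L,\ \omega\ne\omega').
\end{equation}
Indeed, take it at random. Each inner product depends only on $k$ and
$\omega'-\omega$, and is the average over $I_k$ of a nontrivial
character. Apply Hoeffding's inequality for sampling without
replacement \cite{Ho} to the real and imaginary parts. With
$Q=R^L\ge16$, the probability that \eqref{coh} fails is at most
$$4LN\exp(-N_1R^{-2L}/4)\le8Q^5e^{-4Q}<1.$$

Let $\Pi_k$ be the coordinate projection onto $I_k$, and set
$$d=\sum_k\frac{\Pi_k}{LN_k},\qquad
\chi_\omega=\sum_k\chi_{k,\omega},\qquad y_\omega=d^{1/2u}\chi_\omega.$$
Then $d$ is a density and $d\ge R^{-5L}$.

\emph{Proof of} b). The average of $\chi_\omega\chi_\omega^*$ over
$\omega$ is $Ld$. So the average of $y_\omega^*D^{-1}y_\omega$ equals
$$L\tr(D^{-1}d^{1+1/u})\ge LR^{-5L(1/p-1/q)}\tr(D^{-1}d^{1+1/w}).$$
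The last trace is at least $1$, since the Cauchy--Schwarz inequality
gives
$$1=(\tr d)^2\le\tr(D^{-1}d^{1+1/w})\,\tr(Dd^{1-1/w})$$
and the second factor is at most $\|D\|_w$.

\emph{Proof of} a). We verify \eqref{A} for this $d$ with $C=64$. By
continuity we may assume that $\alpha$ and $\beta$ are invertible. The
coordinate $\omega$ of $\alpha^\theta T(a^*b)\beta^\theta$ is
$$\big(aH_\alpha^\theta(1\ten\chi_\omega)\big)^*
\big(bH_\beta^\theta(1\ten\chi_\omega)\big).$$
By duality with $S_{p'}^n(\ell_1^N)$ and the Cauchy--Schwarz
inequality, it suffices to prove that
\begin{equation}\label{goal}
\|aH^\theta V\|_2\le8\,\|a\|_{2s}^{1-\theta}\|aH\|_2^\theta.
\end{equation}
Here $H=H_\alpha$, $\psi=(\psi_\omega)_\omega$ is any block row of
scalar matrices with $n$ rows and $\|\psi\|_{2p'}\le1$, and $V$ is the
block row $(\psi_\omega\ten\chi_\omega)_\omega$.

Let $\tau=R^{1/2r}$, and let $P_j$ be the spectral projection of $H$
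for $(\tau^{j-1},\tau^j]$, $j\in\Z$. We claim that there is a matrix
$Y\ge0$ with
\begin{equation}\label{Y}
V^*P_jV\le Y\quad\text{for all }j,\qquad\|Y\|_{p'}\le2.
\end{equation}
Consecutive eigenvalues of $d^{1/2r}$ have ratio $\tau$. Hence
$P_j=\sum_k\pi_{j+k}\ten\Pi_k$, where the $\pi_i$ are spectral
projections of $\alpha$ with sum $1$. Put $Q_i=\psi^*\pi_i\psi$. Then
$\sum_i\|Q_i\|_{p'}^{p'}\le1$ by \eqref{super}, and
$$V^*P_jV=\sum\nolimits_k\mathsf S_k(Q_{j+k}),$$
where $\mathsf S_k$ multiplies the block $(\omega,\omega')$ by
$\chi_{k,\omega}^*\chi_{k,\omega'}$.

Let $\mathsf D$ be the projection onto the block diagonal. Both
$\mathsf S_k$ and $\mathsf D$ are unital, trace preserving and
completely positive. So $\mathsf S_k-\mathsf D$ has norm at most $2$ on
$S_1$ and on $S_\infty$. On $S_2$ its norm is at most $R^{-L}$, by
\eqref{coh}. By interpolation, its norm on $S_{p'}$ is at most
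$$2R^{-2L/\max\{p,p'\}}\le2\cdot4^{-L}\le1/L.$$
By Minkowski's inequality, the self-adjoint matrices
$\Delta_j=\sum_k(\mathsf S_k-\mathsf D)(Q_{j+k})$ satisfy
$\sum_j\|\Delta_j\|_{p'}^{p'}\le1$. Moreover
$V^*P_jV\le\mathsf D(\psi^*\psi)+\Delta_j$. As $t\mapsto t^{1/p'}$ is
operator monotone, \eqref{Y} holds with
$$Y=\mathsf D(\psi^*\psi)+
\Big(\sum\nolimits_j|\Delta_j|^{p'}\Big)^{1/p'}.$$

We finish with a Marcinkiewicz truncation. For $t>0$, let $f_j$ be the
spectral projection of $Y$ for $(2(t\tau^j)^{2(1-\theta)},\infty)$.
Then $H^\theta V=\Psi_0+H\Psi_1$, where
$$\Psi_0=\sum\nolimits_jH^\theta P_jVf_j,\qquad
\Psi_1=\sum\nolimits_jH^{\theta-1}P_jV(1-f_j).$$
Both $\tau^{2\theta}=R^{1/u}$ and $\tau^{2(1-\theta)}=R^{1/p'}$ are at
least $2$. Use the orthogonality of the $P_j$ and \eqref{Y}, and sum
the geometric series on each eigenspace of $Y$. This gives
\begin{align*}
\Psi_0^*\Psi_0&\le\sum\nolimits_j\tau^{2j\theta}Yf_j
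\le4t^{-2\theta}(Y/2)^{1/(1-\theta)},\\
\Psi_1^*\Psi_1&\le\sum\nolimits_j\tau^{-2(j-1)(1-\theta)}Y(1-f_j)
\le4(t\tau)^{2(1-\theta)}.
\end{align*}
Since $r/(1-\theta)=p'$, we get $\|\Psi_0\|_{2r}\le2t^{-\theta}$. Thus
$$\|aH^\theta V\|_2\le2t^{-\theta}\|a\|_{2s}
+2(t\tau)^{1-\theta}\|aH\|_2.$$
Choose $t$ so that the two terms are equal. The resulting constant is
$4\tau^{\theta(1-\theta)}=4R^{1/2\ell}\le8$, which proves
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem B ii)]
Let $p>1$, let $T$ be as in Proposition \ref{ex}, and let $p\le q<s$.
Suppose that $T(x)=v(d_1xd_2)$ with $\|d_i\|_{2w}\le1$. Choose an
invertible $D\ge\frac13(d_1^2+d_2^2)$ with $\|D\|_w\le1$. Then
$$\|T(x)\|\le3\|v\|\,\|D^{1/2}xD^{1/2}\|_q.$$
Taking $x=D^{-1}y_\omega y_\omega^*D^{-1}$ gives
$y_\omega^*D^{-1}y_\omega\le3\|v\|$. Therefore
\begin{equation}\label{low}
\ff_q(T)\ge\tfrac13L\,R^{-5L(1/p-1/q)}.
\end{equation}

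Now let $\eps=1/p-1/q>0$. By \eqref{indices},
$$\gamma(p,q,s)=\theta+\frac{\theta(1-\theta)}{\theta-\eta}
=\theta+\frac1{\ell\eps}.$$
If $10\ell\eps\le1$, take $L=\lfloor1/(10\ell\eps)\rfloor$. Then
$\gamma(p,q,s)\le21L$, while \eqref{low} gives
$\ff_q(T)\ge L/6\ge L\kappa_p(T)/384$. This proves the assertion. If
$10\ell\eps>1$, or if $p=1$, then $\gamma(p,q,s)\le11$ and the identity
of $\C$ suffices.
\end{proof}

\subsection{Applications I. Summing maps}

\begin{proof}[Proof of Corollary A1]
We must show that \eqref{A} implies $\pi_{p,1}^{cb}(T)\lesssim C$.
Implicit constants in this proof depend only on $p$ and $s$. Define
$\vartheta\in(\theta,1)$ by $\frac12=\frac{1-\vartheta}s+\vartheta$,
and put $\lambda=\theta/\vartheta$. For $H\ge0$ with $\|H\|_{2r}\le1$
and $a\in M_n(F)$, let
$$K(t,a)=\inf\big\{\|a'\|_{2s}+t\|(a-a')H\|_2\ \big|\ a'\in M_n(F)\big\}.$$
If $s=\infty$, Kaplansky's theorem allows $a'\in M_n(\M)$ here. Take
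$f$ from Lemma \ref{kos} with $q=2$, and split the Poisson integral of
$t^{\vartheta-\zeta}f(\zeta)$ at $\vartheta$ between the two boundary
lines. Together with the choice $a'=a$, this gives
$$K(t,a)\le\min\big\{\|a\|_{2s},\ t^\vartheta\|aH^\vartheta\|_4\big\}.$$

Let $\mathsf n$ be a seminorm with
$\mathsf n(a)\le\|a\|_{2s}^{1-\theta}\|aH\|_2^\theta$ for all $a$. If
$aH\neq0$, choose $a_j'$ attaining $K(2^j,a)$ up to a factor $2$. Then
$\mathsf n(a_{j+1}'-a_j')\lesssim2^{-j\theta}K(2^j,a)$, and both
$\mathsf n(a'_{-j})$ and $\mathsf n(a-a_j')$ tend to $0$ as
$j\to\infty$. Hence
$$\mathsf n(a)\lesssim\sum\nolimits_{j\in\Z}2^{-j\theta}K(2^j,a)
\lesssim\|a\|_{2s}^{1-\lambda}\|aH^\vartheta\|_4^\lambda.$$
Fix densities $\rho,\sigma$, and put $\alpha=\rho^{1/2r}$ and
$\beta=\sigma^{1/2r}$. Using the last estimate in each variable of
\eqref{A}, we get
\begin{equation}\label{reit}
\|\alpha^\theta T(a^*b)\beta^\theta\|_{S_p^n(X)}\lesssim
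C\big(\|a\|_{2s}\|b\|_{2s}\big)^{1-\lambda}
\big(\|aH_\alpha^\vartheta\|_4\|bH_\beta^\vartheta\|_4\big)^\lambda.
\end{equation}

Let $(x_k)$ be a finite sequence in the unit ball of
$M_n(\ell_1\ten_{\min}E)$, and put $y_k=\rho^{1/2s}x_k\sigma^{1/2s}$.
Then $\|\sum_k\pm y_k\|_s\le1$ for all signs. Averaging shows that
$\sum_ky_k^*y_k$ and $\sum_ky_ky_k^*$ have norm at most $1$ in
$L_{s/2}$. By polar decomposition, write $y_k=a_k^*b_k$ with
$a_k,b_k\in M_n(F)$, $a_k^*a_k=|y_k^*|$ and $b_k^*b_k=|y_k|$.

By \eqref{super}, $(\|b_k\|_{2s})_k$ is in the unit ball of
$\ell_{2s}$. By the Cauchy--Schwarz inequality,
$$\sum_k\|b_kH_\beta^\vartheta\|_4^4
=\sum_k\tr\big((|y_k|H_\beta^{2\vartheta})^2\big)
\le\tr\Big(H_\beta^{4\vartheta}\sum_ky_k^*y_k\Big)\le1.$$
The same bounds hold for $(a_k)$. Since
$\frac1{2p}=\frac{1-\lambda}{2s}+\frac\lambda4$, H\"older's inequality
and \eqref{reit} give
$$\sum\nolimits_k\|\rho^{1/2p}T(x_k)\sigma^{1/2p}\|_{S_p^n(X)}^p
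\lesssim C^p.$$
The result follows from \eqref{Mn}.
\end{proof}

Some restriction on $p$ is needed in Corollary A1. The inclusion of the
free group factor $VN(\mathbb F_\infty)$ into its $L_p$ space satisfies
\eqref{conc} with $K=1$, by \eqref{super}. It is not completely
$(p,1)$-summing for $p<2$, since $n$ free generators have norm at most
$2\sqrt n$ in $\ell_1\ten_{\min}VN(\mathbb F_\infty)$.

\begin{proof}[Proof of Corollary B1]
A functional $x\mapsto\tr(zx)$ satisfies \eqref{conc} with $p=1$ and
$K=\|z\|_r$. To see this, factor $z$ into two elements of $L_{2r}(\M)$
and apply the Cauchy--Schwarz inequality. An Auerbach basis of $T(E)$
then gives
$$\kappa_1(T)\le n\|T\|\le n\,\kappa_p(T).$$
Let $\lambda=(1+\log n)^{-1}$ and
$\frac1{p_0}=\frac{1-\lambda}p+\lambda$. Interpolating between
$\ell_p(X)$ and $\ell_1(X)$, we find
$\kappa_{p_0}(T)\le n^\lambda\kappa_p(T)\le e\,\kappa_p(T)$. Moreover
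$\gamma(p_0,p,s)=((1-\lambda)\theta+\lambda)/\lambda\le1/\lambda$. So
Theorem B i) gives the estimate.

For optimality, the map in Proposition \ref{ex} has rank at most
$2R^{4L}$ and $\kappa_p(T)\le64$, while $\ff_p(T)\ge L/3$ by
\eqref{low}.
\end{proof}

\begin{remark}
Another endpoint question is raised in \cite[Remark 3.6]{JP}. For a map
$T:X\to Y$ between operator spaces, does
$$\pi_{p,p}^{cb}(T)=\|id\ten T:\ell_p\ten_{\min}X\to\ell_p(Y)\|_{cb}$$
equal Pisier's completely $p$-summing norm $\pi_p^o(T)$? The inequality
$\pi_{p,p}^{cb}\le\pi_p^o$ is noted there. The converse is a quick
consequence of the teleportation embedding of Junge and Palazuelos
\cite[Section 2.2]{JPa}. They show that, for the $n^2$ Weyl unitaries
$U_g$, the map $J(y)=(U_gyU_g^*)_g$ has cb-norm at most $n^{1/p}$ from
$S_p^n$ to $M_n(\ell_p^{n^2})$. Hence, for $x\in S_p^n\ten_{\min}X$,
\begin{align*}
n^{2/p}\|T(x)\|_{S_p^n(Y)}&=\|(J\ten T)x\|_{S_p^n(\ell_p(Y))}\\
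&\le n^{1/p}\|(J\ten T)x\|_{M_n(\ell_p(Y))}
\le n^{2/p}\,\pi_{p,p}^{cb}(T)\,\|x\|.
\end{align*}
\end{remark}

\subsection{Applications II. Lorentz spaces}

\begin{proof}[Proof of Theorem C]
Let $T$ be the map of Proposition \ref{ex} for $s=\infty$. Since $M_N$
is injective, $\pi_{p,1}^{cb}(T)\le64$, and it suffices to prove the
lower bound for this $T$. Let $T=vj$ be as in the statement, and put
$K=\|v\|\,\pi_{p,1}^{cb}(j)$.

Let $\mathcal D$ be the given subalgebra and $\mathcal U$ its finite
group of self-adjoint unitaries. Define
$$\widetilde T:M_N\to\ell_\infty(\mathcal U\times\Z_N),\qquad
\widetilde T(x)=\big(T(UxU)\big)_{U\in\mathcal U}.$$
Then $\|\widetilde T(x)\|\le\|v\|\,\|j(x)\|$. Norm and cb-norm agree
for maps into $\ell_\infty$, so $\kappa_p(\widetilde T)\le K$. By
Theorem A, there is a density $d'\in M_N$ such that
\begin{equation}\label{sym}
\|\alpha^{1/p}\widetilde T(a)\alpha^{1/p}\|_{S_p^n(\ell_\infty)}^p
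\le(8K)^p\tr\big((\alpha^2\ten d')a\big)
\end{equation}
for all $\alpha\ge0$ and all projections $a\in M_n\ten M_N$.

Conjugating $a$ by $1\ten U$ only permutes the coordinates on the left.
By averaging over $\mathcal U$, we may thus assume that
$d'\in\mathcal D$. Put $D=\frac12(d'+\frac1N)$. Since
$\|D^{1/p}\|_p=1$, Proposition \ref{ex} b) with $q=p$ gives a vector
$y=y_\omega$ with $y^*D^{-1/p}y\ge L$.

Let $e_i\in\mathcal D$ be the spectral projection of $D$ for
$(2^{-i},2^{1-i}]$, and put $c_i=2^{i/2p}\|e_iy\|$. Then
$|c|^2=\sum_ic_i^2\ge L$. Keep only the indices with $c_i\ne0$. Their
number is $n\le2+\log_2N$, and we use them to label a basis
$(\delta_i)$ of $\C^n$. Set
$$\zeta=\sum_i\frac{c_i}{|c|}\,\delta_i\ten\frac{e_iy}{\|e_iy\|},\qquad
a=\zeta\zeta^*,\qquad\alpha=\diag(2^{i/2}).$$
As $d'\le2D$, the trace in \eqref{sym} is at most $4$.

For $\eps\in\{\pm1\}^n$, choose $U\in\mathcal U$ with
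$Ue_i=\eps_ie_i$. The coordinate $(U,\omega)$ of
$\alpha^{1/p}\widetilde T(a)\alpha^{1/p}$ is $b_\eps b_\eps^*$, where
$b_\eps=(\eps_ic_i^2/|c|)_i$. Pair these coordinates with the positive
matrices $2^{-n}\eps\eps^*$. The latter sum to the identity, so they
have norm at most $n^{1/p'}$ in $S_{p'}^n(\ell_1)$. The value of the
pairing is $|c|^2$. Hence \eqref{sym} gives
$$L\le|c|^2\le32K\,n^{1/p'}\le32K\,(2+\log_2N)^{1/p'}.$$
Since $R^{4L}\le N\le2R^{4L}$ and $R$ depends only on $p$, we conclude
that $K\ge c_p(\log N)^{1/p}$.
\end{proof}

\end{document}
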